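\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\renewcommand{\themaincorollary}{\Alph{maintheorem}}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\nbar}{\overline{n}}
\newcommand{\ibar}{\overline{i}}
\newcommand{\jbar}{\overline{j}}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\tl}[2]{\langle #1,#2\rangle}
\newcommand{\rS}{\textup{(S)}}
\newcommand{\rE}{\textup{(E)}}
\newcommand{\rEh}{\ensuremath{(\widehat{\mathrm{E}})}}
\newcommand{\rM}{\textup{(M)}}
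\newcommand{\rMh}{\ensuremath{(\widehat{\mathrm{M}})}}

\begin{document}

\title[Metallic mean Wang tiles: a short proof]
{Metallic mean Wang tiles: a short proof of\\ self-similarity, aperiodicity and minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Wang tiles, aperiodic tiling, self-similarity, metallic mean}
\subjclass[2020]{Primary 52C23; Secondary 37B51, 37B05}

\begin{abstract}
Labb\'e associated with each integer $n\geq1$ a set $\Tcal_n$ of $(n+3)^2$ Wang
tiles, and proved that its Wang shift $\Omega_n$ is self-similar, aperiodic and
minimal. We give a short, self-contained proof. The tiles are described by a few
equations and a monotonicity condition. In a tiling of the whole plane the
condition follows from the equations, because the quantity it constrains is
constant along diagonals. One computation shows that the equations pass from
tiles to supertiles and back, and self-similarity follows. Minimality is deduced
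from three shifted grids of supertiles, for all $n$ at once and without a
computer.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The classical way to show that a set of tiles is aperiodic is to group its tiles
into supertiles that obey the same matching rules \cite{Rob71,GS87,AGS92}. For
Ammann's set of 16 Wang tiles \cite[p.~595]{GS87}, the supertiles are larger than
the tiles by the golden mean. This number is the first of the
\defn{metallic means}
\[
    \beta_n=\frac{n+\sqrt{n^2+4}}{2},\qquad \beta_n^2=n\beta_n+1 .
\]
Labb\'e \cite{Lab25a} found a set $\Tcal_n$ of Wang tiles for each $\beta_n$, with
$\Tcal_1$ a relabeling of Ammann's set. His main theorem states that the space
$\Omega_n$ of tilings by $\Tcal_n$ is self-similar.

The proof, in Sections 5--8 of \cite{Lab25a}, constructs the supertiles family by
family and then classifies the pairs of boundary words that can be filled in. The
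supertiles it finds correspond to a set larger than $\Tcal_n$, and three further
arguments exclude the three kinds of extra tiles. Minimality is then proved
through lists of small patterns for $n\geq2$, and by computer for $n=1$.

Two later articles take an arithmetic point of view. In \cite{Lab25b}, Labb\'e
describes the larger tile set by a formula, the $\theta_n$-chip, and relates
$\Omega_n$ to a rotation of the torus, using the results of \cite{Lab25a}. Kari,
Labb\'e and Mostert \cite[\S4.3]{KLM26} give a short proof that no tiling is
periodic, by showing that the stripes have irrational density. Their argument
bypasses the hierarchy and does not establish it. We know of no proof of
self-similarity for general $n$ other than that of \cite{Lab25a}.

\subsection*{Our contribution}
We give a short proof of Labb\'e's main theorem. The terms are defined in
Section~\ref{sec:prelim}.

\begin{maintheorem}\label{thm:A}
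For every $n\geq1$, the Wang shift $\Omega_n$ is self-similar: there is an
expansive and recognizable $2$-dimensional substitution
$\omega_n:\Omega_n\to\Omega_n$ with
$\Omega_n=\overline{\omega_n(\Omega_n)}^{\sigma}$.
\end{maintheorem}

The proof rests on two observations. First, following one edge label from a
stripe to the next gives the identity \eqref{eq:diag}. It controls the spacing of
the stripes and excludes all the extra tiles at once
(Proposition~\ref{prop:diag}). Second, the tile equations split into two halves
that are mirror images of each other, and each half is reproduced separately by
the supertiles. Thus a single equivalence (Proposition~\ref{prop:block}) serves
both to substitute and to desubstitute.

The other results of \cite{Lab25a} on $\Omega_n$ and $\omega_n$ also have short
proofs, which we include.

\begin{maincorollary}\label{cor:B}
For every $n\geq1$, the Wang shift $\Omega_n$ is aperiodic.
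\end{maincorollary}

\begin{maintheorem}\label{thm:C}
For every $n\geq1$, the substitution $\omega_n$ is primitive, its inflation factor
is $\beta_n$, and its incidence matrix has Perron--Frobenius eigenvalue
$\beta_n^2$.
\end{maintheorem}

\begin{maintheorem}\label{thm:D}
For every $n\geq1$, the Wang shift $\Omega_n$ is minimal and equals the
substitutive subshift $\Xcal_{\omega_n}$.
\end{maintheorem}

No result of \cite{Lab25a,Lab25b,KLM26} is used, but several ideas are borrowed.
The substitution, its boundary map, the return blocks and the passage through a
larger tile set are from \cite{Lab25a}, and our proof of primitivity is a
condensed form of the one given there. Our equations restate the $\theta_n$-chip
of \cite{Lab25b}. Identity \eqref{eq:diag} is a pointwise relative of the additive
equations that are averaged in \cite{Lab25b,KLM26}, in the tradition of Kari
\cite{Kar96}. It also resembles the axiom of the Sturmian lattices of Akiyama,
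Hamada and Ito \cite{AHI25}, who likewise subtract two instances of their axiom to
compare gaps. For minimality, we combine a partial form of Kellendonk's forcing of
the border \cite{Kel95} with the familiar device of $d+1$ shifted grids in
dimension $d$.

\subsection*{Structure of the article}
Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:tiles}
describes the tiles by equations. The substitution is built in
Section~\ref{sec:sub} and inverted in Section~\ref{sec:desub}.
Theorem~\ref{thm:A} and Corollary~\ref{cor:B} are proved in
Section~\ref{sec:main}, Theorem~\ref{thm:C} in Section~\ref{sec:prim}, and
Theorem~\ref{thm:D} in Section~\ref{sec:min}.

\section{Preliminaries on Wang shifts and substitutions}\label{sec:prelim}

A \defn{Wang tile} is a quadruple $(r,t,\ell,b)$ of labels, placed on the right,
top, left and bottom edges of a unit square. Its \defn{mirror image} is
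$(t,r,b,\ell)$. A pattern of tiles is \defn{valid} if neighbors agree on their
common edge. A rectangular pattern has four \defn{boundary words}, read from left
to right or from bottom to top.

The \defn{Wang shift} $\Omega$ of a finite set $\Tcal$ of tiles is the set of
valid configurations $\Z^2\to\Tcal$, with the shift action
$(\sigma^px)_q=x_{p+q}$. A nonempty Wang shift is \defn{aperiodic} if
$\sigma^px=x$ only for $p=0$. It is \defn{minimal} if all its configurations
contain the same finite patterns.

A \defn{$2$-dimensional substitution} $\omega:\Omega\to\Omega$ assigns a
rectangular pattern over $\Tcal$ to each tile, so that the images of the tiles of
a valid pattern fit together into a valid pattern. In $\omega(x)$, the lower left
corner of $\omega(x_0)$ is at the origin. The patterns $\omega^k(T)$, for
$T\in\Tcal$, are the \defn{supertiles of level $k$}. The subshift $\Xcal_\omega$
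consists of the configurations whose finite patterns all occur in supertiles. We
say that $\omega$ is
\begin{itemize}
\item \defn{expansive} if both sides of every $\omega^k(T)$ tend to infinity with
$k$;
\item \defn{primitive} if, for some $k$, every supertile of level $k$ contains
every tile;
\item \defn{recognizable} if each configuration can be written in at most one way
as $\sigma^p\omega(x)$ with $x\in\Omega$ and $p$ in the support of $\omega(x_0)$.
\end{itemize}
We write $\overline{X}^\sigma$ for the set of all shifts of elements of $X$. The
Wang shift is \defn{self-similar} if $\Omega=\overline{\omega(\Omega)}^\sigma$ for
an expansive $\omega$.

Throughout, $n\geq1$ is fixed and $\ibar=i+1$. The bracket $[P]$ is $1$ if $P$
holds and $0$ otherwise.

\section{The family of metallic mean Wang tiles}\label{sec:tiles}

\subsection{The tiles}
The labels are the elements of
\[
    V=\{v\in\Z^3 : 0\leq v_0\leq v_1\leq1,\ \ v_1\leq v_2\leq v_1+n\},
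\]
often written as words $v_0v_1v_2$. (The label set of \cite{Lab25a} also contains
$00\nbar$, which no tile of $\Tcal_n$ uses.) We call $v_0$ the \defn{type}, $v_1$
the \defn{color} and $v_2$ the \defn{counter} of $v$. A label of type $1$ has
color $1$. The set $\Tcal_n$ consists of the following tiles and their mirror
images.
\[
\begin{array}{l|cccc|l}
 & r & t & \ell & b & \\ \hline
\text{white}   & 11\ibar & 11\jbar & 11i & 11j     & 1\leq i,j\leq n\\
\text{blue}    & 00\ibar & 111     & 00i & 11n     & 0\leq i\leq n-1\\
\text{green}   & 01\ibar & 111     & 00i & 11\nbar & 0\leq i\leq n\\
\text{yellow}  & 01\ibar & 112     & 01i & 11\nbar & 1\leq i\leq n\\
\text{junction}& 0pq & 0p'q' & (0,q',n+p') & (0,q,n+p) &
                 pq,\,p'q'\in\{00,01,11\}
\end{array}
\]
The two junctions with $\{pq,p'q'\}=\{00,11\}$ are omitted, which leaves seven.
The Wang shift of $\Tcal_n$ is $\Omega_n$.

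\subsection{Equations for the tiles}
A \defn{solution} is a tile $(r,t,\ell,b)\in V^4$ that satisfies
\begin{gather}
    r_0=\ell_0,\qquad t_0=b_0, \tag{S}\\
    \begin{cases}
      t_2=b_2+1 & \text{if }\ell_0=1,\\
      t_2=\ell_1+b_0\ \text{ and }\ r_1=b_2-n & \text{if }\ell_0=0,
    \end{cases}\tag{E}
\end{gather}
and the mirror image \rEh{} of \rE, obtained by the exchanges
$r\leftrightarrow t$ and $\ell\leftrightarrow b$. A solution is determined by
$\ell$ and $b$, and we denote it by $\tl{\ell}{b}$. Hence a valid rectangle of
solutions is determined by its left and bottom words.

By \rS, in a valid pattern all vertical edges of a row have the same type, which
we call the type of the row. The same goes for the horizontal edges of a column.
A row or column is a \defn{stripe} if its type is $0$, and is \defn{plain}
otherwise. We also need the condition
\begin{equation}
    \delta:=b_0+\ell_1-r_1\in\{0,1\}\qquad\text{if }\ell_0=0, \tag{M}
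\end{equation}
and its mirror image \rMh. Condition \rM{} says that, along a stripe row, the
color cannot fall at a plain column and cannot rise at a stripe column.

\begin{lemma}\label{lem:equations}
The tiles of $\Tcal_n$ are the solutions that satisfy \rM{} and \rMh.
\end{lemma}

\begin{proof}
The solutions with $\ell_0=b_0=1$ are the white tiles. Those with $\ell_0=0$ and
$b_0=1$ are given by
\[
    \ell=(0,c,i),\qquad r=(0,c',i+1),\qquad b=(1,1,n+c'),\qquad t=(1,1,1+c),
\]
with $\ell,r\in V$. Here \rM{} means $c\leq c'$, and $cc'=00,01,11$ give the blue,
green and yellow tiles. The case $\ell_0=1$, $b_0=0$ is the mirror image. If
$\ell_0=b_0=0$, the equations read
\[
    r=(0,r_1,b_1),\qquad t=(0,t_1,\ell_1),\qquad
    \ell=(0,\ell_1,n+t_1),\qquad b=(0,b_1,n+r_1).
\]
These labels lie in $V$ exactly when $r_1\leq b_1$ and $t_1\leq\ell_1$. Conditions
\rM{} and \rMh{} add $r_1\leq\ell_1$ and $t_1\leq b_1$, which removes exactly the
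two omitted junctions.
\end{proof}

\subsection{The equations suffice in the plane}

\begin{proposition}\label{prop:diag}
Let $x$ be a valid configuration of solutions on $\Z^2$. Then its stripe rows, and
likewise its stripe columns, form a bi-infinite sequence with gaps $n$ or $n+1$.
Moreover, $x\in\Omega_n$.
\end{proposition}

\begin{proof}
Counters are bounded and increase across each plain row, so stripe rows occur with
bounded gaps. So do stripe columns. Number the stripe rows upward by $j\in\Z$, and
let $h_j$ be the distance from the $j$-th to the next. Let $e_i$ be the type of
column $i$, and let $c_j(i)$ be the color of the left edge of the tile in column
$i$ of the $j$-th stripe row.

Follow the counter up column $i$, using \rE. It leaves the $j$-th stripe row with
the value $c_j(i)+e_i$, gains $h_j-1$, and enters the next stripe row with the
value $n+c_{j+1}(i+1)$. Therefore
\begin{equation}\label{eq:diag}
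    c_{j+1}(i+1)-c_j(i)=h_j-(n+1)+e_i\qquad\text{for all }i,j\in\Z.
\end{equation}

If all $h_j$ were at most $n$, the sequence $c_i(i)\in\{0,1\}$ would never
increase and would decrease at every stripe column, which is impossible. So some
$h_j\geq2$, and there is a plain row. By symmetry there is a plain column, so
$e_i$ takes both values. The left side of \eqref{eq:diag} lies in $\{-1,0,1\}$.
Thus $e_i=0$ gives $h_j\geq n$, and $e_i=1$ gives $h_j\leq n+1$.

The quantity in \rM{} is $\delta_j(i)=e_i+c_j(i)-c_j(i+1)$. Subtracting
\eqref{eq:diag} at $i+1$ from \eqref{eq:diag} at $i$ gives
\[
    \delta_{j+1}(i+1)=\delta_j(i).
\]
So $\delta$ is constant on each diagonal $\{(i+m,j+m):m\in\Z\}$, and such a
diagonal meets every column. At a plain column $\delta\geq0$, and at a stripe
column $\delta\leq1$. Hence \rM{} holds everywhere. The statements about columns
follow by symmetry, and Lemma~\ref{lem:equations} gives $x\in\Omega_n$.
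\end{proof}

\section{A substitution $\Omega_n\to\Omega_n$}\label{sec:sub}

\subsection{Boundary words}
To a vector $v\in\Z^3$ we attach the \defn{parameters}
\[
    W=n+1-v_0,\qquad \gamma=1+v_0-v_1,\qquad d=v_2-v_0 .
\]
Let $U\supset V$ be the set of vectors for which $W\in\{n,n+1\}$,
$\gamma\in\{0,1\}$ and $0\leq d\leq W$. For $v\in U$, let $\tau(v)$ be the word of
length $W$ with letters
\[
    \tau(v)_0=(0,\gamma,n+[0\geq d]),\qquad
    \tau(v)_k=(1,1,n+[k\geq d])\quad(0<k<W).
\]
Its first color is $\gamma$, and exactly $d$ of its counters equal $n$. So $\tau$
is injective. On $V$ it agrees with the map $\tau_n$ of \cite{Lab25a}.

If a stripe row has bottom word $\tau(v)$, then by \rE{} and \rEh{} the right
labels of its tiles are
\begin{equation}\label{eq:strip}
    s_k(v)=(0,[k\geq d],\gamma+k)\qquad(0\leq k<W).
\end{equation}
The last one is $s_{W-1}(v)=(0,[d<W],n+1-v_1)$.

\begin{lemma}\label{lem:strip}
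A vector $v\in U$ lies in $V$ if and only if all $s_k(v)$ lie in $V$ and the last
one has counter at least $n$. In that case the letters of $\tau(v)$ lie in $V$.
\end{lemma}

\begin{proof}
The condition on the last counter means $v_1\leq1$. The vectors of $U$ with
$v_1\leq1$ are those of $V$ together with $010$ and $00\nbar$. Now $s_k(v)\in V$
means
\[
    [k\geq d]\leq\gamma+k\leq n+[k\geq d].
\]
The first inequality fails for some $k$ exactly when $\gamma=d=0$, that is, when
$v=010$. The second fails for some $k$ exactly when $\gamma=1$ and $d=W=n+1$, that
is, when $v=00\nbar$. Finally, $\tau(v)$ has a letter outside $V$ only if
$\gamma=d=0$.
\end{proof}

\subsection{Blocks}
Let $b,\ell\in V$ have parameters $(W,\gamma,d)$ and $(H,\gamma',d')$
respectively. The \defn{block} $B(\ell,b)$ is the $W\times H$ rectangle with bottom
word $\tau(b)$ and left word $\tau(\ell)$ whose other labels are computed from
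\rS, \rE{} and \rEh, labels of type $1$ receiving color $1$. Its only stripes are
its first row and its first column. Explicitly, for $0\leq k<W$ and $0\leq m<H$,
the square at $(k,m)$ has
\begin{equation}\label{eq:block}
\begin{aligned}
 &\text{top label}   && s_m(\ell)\ \text{ if }k=0, &&(1,1,1+m+[k>d])\ \text{ if }k>0,\\
 &\text{right label} && s_k(b)\ \text{ if }m=0,    &&(1,1,1+k+[m>d'])\ \text{ if }m>0.
\end{aligned}
\end{equation}
Figure~\ref{fig:block} shows an example. For arbitrary $\ell$ and $b$, some of
these labels may lie outside $V$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.6,lab/.style={fill=white,inner sep=1.5pt,font=\scriptsize}]
  \begin{scope}[shift={(-2.6,0.5)}]
    \fill[gray!25] (0.3,0) rectangle (0.7,1);
    \draw (0,0) rectangle (1,1);
    \node[lab] at (1,0.5) {$111$};
    \node[lab] at (0.5,1) {$013$};
    \node[lab] at (0,0.5) {$113$};
    \node[lab] at (0.5,0) {$002$};
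  \end{scope}
  \node at (-0.8,1) {$\longmapsto$};
  \fill[gray!25] (0.3,0) rectangle (0.7,2);
  \fill[gray!25] (0,0.3) rectangle (3,0.7);
  \draw[step=1] (0,0) grid (3,2);
  \foreach \x/\y/\z in {0.5/0/012,1.5/0/112,2.5/0/113,0.5/1/001,1.5/1/111,2.5/1/111,0.5/2/002,1.5/2/112,2.5/2/112}
     \node[lab] at (\x,\y) {$\z$};
  \foreach \x/\y/\z in {0/0.5/012,1/0.5/001,2/0.5/002,3/0.5/013,0/1.5/112,1/1.5/111,2/1.5/112,3/1.5/113}
     \node[lab] at (\x,\y) {$\z$};
\end{tikzpicture}
\caption{The tile $\tl{113}{002}$ of $\Tcal_2$ and the block $B(113,002)$, with
stripes shaded. The right word is $\tau(111)$ and the top word is $\tau(013)$.}
\label{fig:block}
\end{figure}

\begin{proposition}\label{prop:block}
Let $r,t,\ell,b\in V$. The block $B(\ell,b)$ has right word $\tau(r)$ and top word
$\tau(t)$ if and only if $(r,t,\ell,b)$ is a solution.
\end{proposition}

\begin{proof}
The words have the correct lengths exactly when \rS{} holds, so we assume \rS. It
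remains to compare, for each of the two words, the counters and the first color.
We show that the counters of the top word and the first color of the right word
are correct if and only if \rE{} holds. By symmetry, the other two comparisons are
equivalent to \rEh.

By \eqref{eq:block}, the top word has counter $n+1-\ell_1$ at $k=0$ and
$H+[k>d]$ at $k>0$, where $H=n+1-\ell_0$. The right word has first color $[d<W]$.
Put $f=t_2-b_0$, so that $0\leq f\leq W$ and $\tau(t)$ has counters $n+[k\geq f]$.
The conditions to be met are
\begin{equation}\label{eq:three}
\begin{gathered}
    [0\geq f]=1-\ell_1,\qquad
    [k\geq f]=1-\ell_0+[k>d]\quad(0<k<W),\\
    1+\ell_0-r_1=[d<W].
\end{gathered}
\end{equation}

If $\ell_0=1$, then $\ell_1=r_1=1$. So \eqref{eq:three} says that
$[k\geq f]=[k\geq d+1]$ for $0\leq k<W$ and that $d<W$. This is equivalent to
$f=d+1$, that is, to $t_2=b_2+1$.

If $\ell_0=0$, the first line of \eqref{eq:three} says that $f=\ell_1$ and
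$d\geq W-1$, and the second that $r_1=[d=W]$. This is equivalent to $f=\ell_1$ and
$d=W-1+r_1$, that is, to $t_2=\ell_1+b_0$ and $b_2=n+r_1$.
\end{proof}

\subsection{The substitution}
For a tile $\tl{\ell}{b}\in\Tcal_n$, we set
\[
    \omega_n(\tl{\ell}{b})=B(\ell,b).
\]

\begin{lemma}\label{lem:sub}
The map $\omega_n$ is a substitution $\Omega_n\to\Omega_n$. For $k\geq1$, both
sides of a supertile of level $k$ are at least $n+k-1$. In particular, $\omega_n$
is expansive and $\Omega_n\neq\varnothing$.
\end{lemma}

\begin{proof}
Let $(r,t,\ell,b)\in\Tcal_n$. We check that the squares of $B(\ell,b)$ belong to
$\Tcal_n$. By symmetry, it is enough to check that the labels of the horizontal
edges lie in $V$ and that \rM{} holds in the first row.

The letters of $\tau(b)$ and the labels $s_m(\ell)$ lie in $V$ by
Lemma~\ref{lem:strip}. The other labels have type and color $1$. Their counters
increase up each column, from at least $1$ to a counter of the top word. That word
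is $\tau(t)$ by Proposition~\ref{prop:block}, so they are at most $n+1$.

Along the first row, the colors $[k\geq d]$ do not fall. At the junction we need
$[0\geq d]\leq\gamma'$. If $\gamma'=0$, then $\ell_0=0$ and $\ell_1=1$, so \rE{}
and \rM{} for the tile $(r,t,\ell,b)$ give $d=n+r_1-b_0=n+1-\delta\geq1$, as
required.

By Proposition~\ref{prop:block}, matching tiles have images with matching boundary
words. So $\omega_n$ is a substitution. Supertiles of level $1$ have sides at least
$n$. The first column of a supertile is a stripe, and $\omega_n$ replaces it by
$n+1\geq2$ columns. Hence the width grows at each level, and so does the height.
There are thus arbitrarily large valid squares, and $\Omega_n\neq\varnothing$ by
compactness.
\end{proof}

\section{A desubstitution of $\Omega_n$}\label{sec:desub}

Let $y\in\Omega_n$. Cut $y$ along the left side of every stripe column and along
the bottom of every stripe row. The pieces are the \defn{return blocks} of $y$. By
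Proposition~\ref{prop:diag}, they are rectangles with sides $n$ or $n+1$.

\begin{lemma}\label{lem:return}
The four boundary words of a return block belong to $\tau(V)$.
\end{lemma}

\begin{proof}
Each boundary word is the bottom or left word of some return block, so by symmetry
we need only treat bottom words. The first row of a return block is a stripe, and
only its first tile is a junction. By \rM, the colors of the right edges of its
tiles are nondecreasing. By \rE, the bottom counters are these colors plus $n$. So
the bottom word is $\tau(v)$ for some $v\in U$.

The right labels of the row are then the $s_k(v)$. They lie in $V$, and the last
one is the left label of a junction, so its counter is at least $n$. By
Lemma~\ref{lem:strip}, $v\in V$.
\end{proof}

\section{$\Omega_n$ is self-similar and aperiodic}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:sub}, $\omega_n$ is an expansive substitution and
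$\overline{\omega_n(\Omega_n)}^\sigma\subseteq\Omega_n$.

Let $y\in\Omega_n$. By Lemma~\ref{lem:return}, each return block of $y$ has
boundary words $\tau(r)$, $\tau(t)$, $\tau(\ell)$, $\tau(b)$ with
$r,t,\ell,b\in V$. It satisfies the equations, so it is $B(\ell,b)$. By
Proposition~\ref{prop:block}, $(r,t,\ell,b)$ is a solution. Replace each return
block by this solution, indexing the block that contains the origin by $0$.
Neighboring blocks share a boundary word and $\tau$ is injective, so we obtain a
valid configuration $x$ of solutions. By Proposition~\ref{prop:diag},
$x\in\Omega_n$. By construction $y=\sigma^p\omega_n(x)$, with $p$ in the support of
$\omega_n(x_0)$.

This representation is unique. Indeed, for any $x'\in\Omega_n$, the stripes of
$\omega_n(x')$ are exactly the first rows and first columns of the images of the
tiles of $x'$. So in any representation of $y$ these images are the return blocks.
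This determines $p$, and it determines $x$ because $\tau$ is injective.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
We know that $\Omega_n\neq\varnothing$. By Theorem~\ref{thm:A} and induction on
$k$, each $y\in\Omega_n$ is a shift of some $\omega_n^k(x)$ with $x\in\Omega_n$,
and the resulting grid of supertiles of level $k$ depends only on $y$. A period of
$y$ therefore preserves this grid. Parallel lines of the grid are at least $n+k-1$
apart and $k$ is arbitrary, so the period is zero.
\end{proof}

\section{The self-similarity is primitive}\label{sec:prim}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Write $T\to T'$ if $T'$ occurs in $\omega_n(T)$. The block of a junction has
$W=H=n+1$ and $d,d'\geq n$. By \eqref{eq:block}, its tile at $(k,m)$ is
$\tl{11k}{11m}$ for $1\leq k,m\leq n$, so it contains every white tile. Since every
block contains a junction, $w=\tl{111}{111}$ occurs in every supertile of level at
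least $2$. It is therefore enough to show that the set $S$ of tiles reachable from
$w$ by arrows is $\Tcal_n$. Note that $S$ is closed under mirror images.

The junction of $B(\ell,b)$ is $\tl{\tau(\ell)_0}{\tau(b)_0}$. Hence
\[
    w\to\tl{01\nbar}{01\nbar}\to\tl{00n}{00n}\to\tl{01n}{01n},
\]
and $S$ contains these three junctions and all white tiles. Next, we read the first
row of a block from \eqref{eq:strip}, using bottom labels $b$ of tiles already
found.
\begin{itemize}
\item For $b=01\nbar$ we have $s_k(b)=00k$, which gives all blue tiles.
\item The mirror images of the blue tiles, with $\tl{00n}{00n}$, provide $b=00i$
for $0\leq i\leq n$. Here $s_k(b)=(0,[k\geq i],k+1)$. The value $i=0$ gives all
yellow tiles, and $i\geq1$ gives the green tile with left label $00i$.
\item The mirror image of a yellow tile provides $b=011$. Here $s_0(b)=000$ and
$s_1(b)=011$, which gives the remaining green tile.
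\end{itemize}
Finally, $\tl{000}{11\nbar}\to\tl{01\nbar}{01n}$ and
$\tl{011}{11\nbar}\to\tl{00n}{01n}$. With their mirror images, these are the other
four junctions. So $\omega_n$ is primitive.

Give a row or column of type $e$ the thickness $\lambda_e$, where $\lambda_0=n$ and
$\lambda_1=\beta_n-1$. Its image consists of one stripe and $n-e$ plain rows or
columns, and $\lambda_0+(n-e)\lambda_1=\beta_n\lambda_e$ for $e=0,1$. So the tiles
become rectangles, and $\omega_n(T)$ is a dissection of $T$ dilated by $\beta_n$.
This is the inflation factor. The areas of the tiles form a positive left
eigenvector of the incidence matrix for the eigenvalue $\beta_n^2$, which is
therefore the Perron--Frobenius eigenvalue.
\end{proof}

\section{$\Omega_n$ is minimal}\label{sec:min}

The difficulty is that a pattern might cross the boundary of a supertile at every
level. We avoid it by showing that a tile also determines two translates of the
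region covered by its supertile.

\begin{lemma}\label{lem:windows}
Let $x\in\Omega_n$ and $p\in\Z^2$, and let $R_p$ be the rectangle occupied by
$\omega_n^3(x_p)$ in $\omega_n^3(x)$. For $D\in\{0,1,n+1\}$, the pattern of
$\omega_n^3(x)$ on $R_p+(D,D)$ depends only on the tile $x_p$, up to translation.
\end{lemma}

\begin{proof}
We first show that a block occupying a rectangle $R$ in the image of a
configuration determines the pattern on $R+(1,1)$. The bottom word of that pattern
consists of labels of the block, followed by the top label of the junction just to
the right of the block. By \rE{} and \rEh, the top label of a junction is a
function of its left label, which here belongs to the block. So the bottom word is
determined. By symmetry so is the left word, and hence the whole pattern.

The case $D=0$ is trivial. The case $D=1$ follows by applying the first paragraph
to each block of $\omega_n^3(x_p)$. In the same way, if $\omega_n^2(x_p)$ occupies
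$R'$ in $\omega_n^2(x)$, then $x_p$ determines the pattern on $R'+(1,1)$. Moving
$R'$ to $R'+(1,1)$ drops a stripe column on the left and adds a stripe column on
the right, and likewise for rows. The image of a stripe has thickness $n+1$. So the
image of this pattern under $\omega_n$ occupies $R_p+(n+1,n+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
By Theorem~\ref{thm:A}, every configuration of $\Omega_n$ contains supertiles of
every level. By Theorem~\ref{thm:C}, it thus contains every tile.

Let $Q$ be a $2\times2$ pattern of some configuration of $\Omega_n$, which we may
take to be $\omega_n^3(x)$. For each $D\in\{0,1,n+1\}$, the rectangles $R_p+(D,D)$
form a grid. Their sides are at least $n+2$ by Lemma~\ref{lem:sub}, so no line
belongs to two of the three grids. Only one vertical line and one horizontal line
pass between the tiles of $Q$. Hence one of the three grids does not cut $Q$, and
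$Q$ lies in some $R_p+(D,D)$. Every $x'\in\Omega_n$ contains the tile $x_p$, so $Q$
occurs in $\omega_n^3(x')$ by Lemma~\ref{lem:windows}. By Theorem~\ref{thm:A}, $Q$
occurs in every configuration of $\Omega_n$.

Now let $P$ be a finite pattern of some configuration of $\Omega_n$. Choose $k$ so
that all supertiles of level $k$ are wider and taller than $P$. Then $P$ occurs in
$\omega_n^k(Q)$ for some $Q$ as above. Every configuration of $\Omega_n$ is a shift
of some $\omega_n^k(z)$ with $z\in\Omega_n$, and $z$ contains $Q$. So every
configuration contains $P$, and $\Omega_n$ is minimal.

Finally, supertiles are valid and arbitrarily large, so $\Xcal_{\omega_n}$ is a
nonempty subshift of $\Omega_n$. By minimality, the two are equal.
\end{proof}

\section{An open question}

Proposition~\ref{prop:diag} uses little more than the presence of stripes and of
counters running between them. Striped aperiodic tile sets exist for all quadratic
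irrational densities \cite{KLM26}.

\begin{question}
For which of these tile sets do analogues of Propositions~\ref{prop:diag}
and~\ref{prop:block} hold, and so give a self-similarity?
\end{question}

\end{document}
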